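\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\bT}{\overline T}
\newcommand{\SL}{\mathrm{SL}}

\title[A short proof for two plane curves]{Polar vector fields and a short proof of the Second Main Theorem for two plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{logarithmic jet differential, polar curve, slanted vector field, entire curve, Second Main Theorem}

\begin{document}

\begin{abstract}
Let $D=C_1+C_2\subset\PP^2$ be a general pair of curves of degrees
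$d_1\leqslant d_2$, where
\[
 d_1\geqslant3,\qquad\text{or}\qquad d_1=2,\ d_2\geqslant5,
 \qquad\text{or}\qquad d_1=1,\ d_2\geqslant8.
\]
Hou, Wang and Xie obtained an effective Second Main Theorem for $D$ with the
help of large rank computations over finite fields. We give a short proof
that needs no computer. One formula in the first two polars of a curve
differentiates two-jet differentials with pole order two instead of three.
The two remaining twists are handled by the center of $\SL_3$, by a
specialization to lines, and by comparing two Euler characteristics. As in the
original proof, McQuillan's theorem treats curves that satisfy a first-order
equation. We recover the coefficients $45$ for $(2,5)$ and $69$ for $(1,8)$,
lower the coefficient for two cubics from $57$ to $23$, and obtain $36$ in all
other cases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical setting}
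A negatively twisted logarithmic jet differential
\cite{Demailly,DethloffLu} either vanishes along a given entire curve or bounds
its growth by its truncated counting function \cite{HVX}. On a surface, two
independent invariant equations of order two imply an equation of order one, to
which McQuillan's theorem \cite{McQuillan} applies. Riemann--Roch supplies one
equation, so the problem is to find a second.

Two methods are available. Demailly and El Goul \cite{DEG}, following Miyaoka
\cite{Miyaoka} and Lu--Yau \cite{LuYau}, apply Riemann--Roch again on the zero
locus of the first equation. Siu \cite{Siu}, P\u aun \cite{Paun} and Rousseau
\cite{Rousseau} differentiate the first equation along slanted vector fields.
The first method needs the twist to be small relative to the weight, and the
second needs it to exceed the pole order of the fields. In low degree a finite
gap remains. Hou, Huynh, Merker and Xie \cite{HHMX1,HHMX2} closed such gaps by
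computer-assisted vanishing lemmas, and Cui, Hou, Liu and Xie \cite{CHLX}
extended the method using symmetry and fields of pole order three.

For two components, Hou, Wang and Xie \cite[Theorem~1.3]{HWX} proved the
theorem considered here. Their argument uses fields of pole order three on a
product of cyclic covers, cohomology on the Demailly--Semple tower, and rank
certificates for $279$ matrices with nearly $400{,}000$ columns in all. For the
consequences for hyperbolicity, see \cite[Corollary~1.4]{HWX} and
\cite[Theorem~F]{XieZhao}. Guo, Hou and Xie \cite{GHX} have since obtained the
sharp Second Main Theorem on all projective surfaces. That result is much
stronger. Its proof is a long study of rescaled limits and of the transverse
dynamics of foliations, and we do not use it. Our purpose is to prove the theorem
of \cite{HWX} by a short argument that can be checked by hand.

\subsection{What can be simplified for two components}
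Let $V_d$ be the space of forms of degree $d$ in $X=(X_0,X_1,X_2)$. A point
$a=(A,B)$ of $V=V_{d_1}\times V_{d_2}$ defines $C_1=\{A=0\}$, $C_2=\{B=0\}$ and
$D=D_a=C_1+C_2$. The word \emph{general} always refers to a nonempty
Zariski-open set. For any simple-normal-crossing (SNC) plane curve $D$, put
\[
 s=\deg D,\qquad \kappa=s-3,\qquad \bT=T_{\PP^2}(-\log D),\qquad
 E_m(c)=E_{2,m}\bT^*\otimes\OO_{\PP^2}(c).
\]
We keep the two-method strategy of \cite{HWX} and change its implementation in
three places. Let $\omega\in H^0(E_m(-t))$ denote the first equation.

First, we differentiate $\omega$ directly with respect to $A$ and $B$, in
directions built from their polars. The pole order is two in every degree, so
only $t=1,2$ are left.

Second, we choose $\omega$ of least weight. If it is not unique up to a scalar,
we already have two equations. If it is unique, it is a covariant of $(A,B)$.
For two cubics, the classical congruence on the order of a covariant then gives
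$3\mid t$. Thus the case that needs the largest computation in \cite{HWX} needs
no vanishing lemma.

Third, we carry out the zero-locus method on $\PP^2$, with the sheaf of jet
differentials modulo $\omega$. On a surface the vanishing of $H^2$ passes to
quotient sheaves, so no tower and no higher direct images occur.

\subsection{The Key Vanishing Lemma}
One vanishing statement is still needed, for $d_1\leqslant2$. It serves for the
line and the conic together.

\begin{lemma}[Low-weight vanishing]\label{lem:key}
Let $B$ be a general form of degree $e\geqslant5$, and let $D=\{X_0X_1B=0\}$.
Then $H^0(\PP^2,E_m(-2))=0$ for $1\leqslant m\leqslant5$.
\end{lemma}

The proof begins by subtracting a multiple of a known Wronskian. This idea comes
from the treatment of weights $3,4,5$ in \cite{DEG,ElGoul}, which relies on
Nadel's connections \cite{Nadel}.

\subsection{Main statement}

\begin{theorem}[Effective Second Main Theorem]\label{thm:main}
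Let $1\leqslant d_1\leqslant d_2$, and suppose that $d_1\geqslant3$, or $d_1=2$
and $d_2\geqslant5$, or $d_1=1$ and $d_2\geqslant8$. Put
\[
 \mathcal A_{3,3}=23,\qquad \mathcal A_{2,5}=45,\qquad \mathcal A_{1,8}=69,
 \qquad \mathcal A_{d_1,d_2}=36\ \text{ otherwise}.
\]
For all $(C_1,C_2)$ in a nonempty Zariski-open set of SNC pairs in
$\PP(V_{d_1})\times\PP(V_{d_2})$, and all algebraically nondegenerate entire
curves $f:\CC\to\PP^2$,
\begin{equation}\label{eq:SMT}
 T_f(r)\leqslant\mathcal A_{d_1,d_2}
 \bigl(N_f^{[1]}(r,C_1)+N_f^{[1]}(r,C_2)\bigr)+o(T_f(r))\ \|.
\end{equation}
\end{theorem}

\subsection{Proof strategy}
Section~\ref{sec:jets} shows that two equations imply \eqref{eq:SMT}.
Sections~\ref{sec:chern} and~\ref{sec:first} produce the first equation and
restrict its twist. Section~\ref{sec:polar} constructs the polar fields.
Section~\ref{sec:mechanisms} obtains a second equation when $t\geqslant3$ or when
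$t/m$ is small, and Section~\ref{sec:proof} checks that these cases suffice.
Lemma~\ref{lem:key} is proved in Section~\ref{sec:key}.

Beyond the local description of jet differentials and textbook algebraic
geometry and Nevanlinna theory, the only input is McQuillan's theorem. No lemma
of \cite{HWX} is assumed.

\section{Logarithmic jets and the external input}\label{sec:jets}

\subsection{Nevanlinna functions}
We write $T_f(r)$ for the characteristic of $f$ with respect to $\OO(1)$,
$N_f^{[1]}(r,C_i)$ for the counting function truncated at one, and
$N_f^{[1]}(r,D)$ for the sum over $i=1,2$; see \cite{Ru}. The sign $\|$ allows an
exceptional set of radii of finite measure. Throughout, $f$ has Zariski-dense
image. In particular $f$ is not rational, so $\log r=o(T_f(r))$. We call a number
\emph{admissible} for $D$ if \eqref{eq:SMT} holds for every such $f$ with that
number as coefficient.

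\subsection{Invariant logarithmic two-jets}
We recall the local description from \cite{Demailly,DethloffLu}. If
$\xi_1,\xi_2$ is a local frame of $\bT^*$, the logarithmic two-jet differentials
form the algebra $\OO[\xi_1,\xi_2,\xi_1',\xi_2']$. Those invariant under
reparametrization form the polynomial algebra
\[
 \bigoplus_m E_m=\OO[\xi_1,\ \xi_2,\ \xi_1\xi_2'-\xi_2\xi_1'],
\]
whose generators have weights $1,1,3$. The degree in the last generator filters
$E_m$ with quotients
\begin{equation}\label{eq:graded}
 S^{m-3j}\bT^*\otimes\OO(\kappa j),\qquad 0\leqslant j\leqslant m/3.
\end{equation}
Put $x=X_1/X_0$ and $y=X_2/X_0$, and trivialize $\OO(1)$ by $X_0$. Sections of
$E_m(c)$ then become weighted homogeneous elements of the factorial ring
\[
 \RR=\CC(x,y)[x',y',W],\qquad W=x'y''-x''y'.
\]
By Gauss's lemma, the order of vanishing along an irreducible curve of $\PP^2$
is additive on products of such sections. A section is \emph{primitive} if it
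vanishes along no curve. It is \emph{prime} if it is also irreducible in $\RR$.

A section $\omega$ of $E_m(c)$ is also a function of the two-jet $(X,X',X'')$ of a
curve in $\CC^3\setminus\{AB=0\}$. The product $A(X)^mB(X)^m\omega$ is regular
for $X\neq0$. It is therefore a polynomial in $(X,X',X'')$, homogeneous of degree
$sm+c$.

\subsection{McQuillan's theorem and the two-equation criterion}
The following is the logarithmic form of McQuillan's theorem \cite{McQuillan},
as stated in \cite[Theorem~1.1]{HHMX1} and used in \cite{HWX}. See also
\cite[Section~1.5]{GHX}, where the logarithmic version is credited to Rousseau.

\begin{theorem}[McQuillan]\label{thm:McQ}
Let $D$ be an SNC plane curve of degree $s\geqslant4$, and let $f:\CC\to\PP^2$ be
algebraically nondegenerate. If the tangent lift of $f$ to $\PP(\bT)$ is not
Zariski dense, then $(s-3)T_f(r)\leqslant N_f^{[1]}(r,D)+o(T_f(r))\ \|$.
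\end{theorem}

We use only the following weaker consequence: if $f$ annihilates a nonzero
homogeneous element of $\CC(x,y)[x',y']$, then it satisfies \eqref{eq:SMT} with
coefficient $1$.

\begin{proposition}[Two equations suffice]\label{prop:two}
Let $\omega\in H^0(E_m(-t))$ be prime, with $t\geqslant1$. If the sheaf
\[
 E_M(-T)\big/\omega\,E_{M-m}(t-T),\qquad M\geqslant m,\quad T\geqslant1,
\]
has a nonzero global section $\tau$, then $\max\{1,m/t,M/T\}$ is admissible. If
$m\leqslant2$, then $2$ is admissible without this assumption.
\end{proposition}

\begin{proof}
We first recall the estimate of \cite[Theorem~3.1]{HVX}, since we need it for
$\tau$ as well. Cover $\PP^2$ by finitely many affine open sets on which $\tau$
lifts to $E_M(-T)$ and $\bT^*$ has a frame $d\log\varphi_1,d\log\varphi_2$ with
$\varphi_i$ rational.

Suppose that $f^*\omega\equiv0$. The pullbacks of the lifts then glue to a
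meromorphic section $f^*\tau$ of $f^*\OO(-T)$. Its poles lie in $f^{-1}(D)$ and
have order at most $M$. Shrinking the cover to a cover by compact sets gives
\[
 \|f^*\tau\|\leqslant C\Bigl(1+\sum_\varphi
 \bigl(|(\log\varphi\circ f)'|+|(\log\varphi\circ f)''|\bigr)\Bigr)^M .
\]
By the logarithmic derivative lemma, the mean of $\log^+\|f^*\tau\|$ over $|z|=r$
is $o(T_f(r))\ \|$. If $f^*\tau\not\equiv0$, Jensen's formula now gives
\eqref{eq:SMT} with coefficient $M/T$. When $f^*\omega\not\equiv0$, the same
argument applied to $\omega$ gives the coefficient $m/t$.

It remains to treat $f^*\omega\equiv f^*\tau\equiv0$. Some local lift
$\tilde\tau$ is not a regular multiple of $\omega$. As $\omega$ is primitive, it
does not divide $\tilde\tau$ in $\RR$ either, so the two are coprime. Eliminating
$W$, we find a nonzero homogeneous element of $\CC(x,y)[x',y']$ in the ideal
$(\omega,\tilde\tau)$. It vanishes along $f$, and Theorem~\ref{thm:McQ} applies.
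If $m\leqslant2$, then $\omega$ itself is such an element.
\end{proof}

\section{Logarithmic Chern numbers and Riemann--Roch}\label{sec:chern}

From here through Section~\ref{sec:proof}, the degrees are those of
Theorem~\ref{thm:main}. Thus $\kappa\geqslant3$.

\subsection{The Chern data}
The residue sequence gives $c(\bT^*)=(1-h)^3/\prod_i(1-d_ih)$, where $h$ is the
class of a line. Hence $\bar c_1=\kappa h$,
$\bar c_2=\kappa^2+3\kappa+3-d_1d_2$, and
\[
 \Lambda:=13\bar c_1^2-9\bar c_2=4\kappa^2-27\kappa-27+9d_1d_2 .
\]
For the pairs $(3,3)$, $(2,5)$, $(1,8)$, the values of $(\kappa,\Lambda)$ are
$(3,9)$, $(4,19)$, $(6,27)$. The remaining pairs satisfy
\begin{equation}\label{eq:Lambda}
\begin{aligned}
 d_1\geqslant3,\ \kappa\geqslant4:&\qquad \Lambda\geqslant4\kappa^2-27\geqslant9\kappa,\\
 d_1=2,\ \kappa\geqslant5:&\qquad \Lambda=4\kappa^2-9\kappa-9\geqslant5\kappa,\\
 d_1=1,\ \kappa\geqslant7:&\qquad \Lambda=4\kappa^2-18\kappa-9\geqslant5\kappa.
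\end{aligned}
\end{equation}
The first line uses $(d_1-3)(d_2-3)\geqslant0$. In all cases
$\Lambda\geqslant3\kappa$.

By Riemann--Roch, $\chi(S^n\bT^*\otimes\OO(c))$ is a cubic polynomial in $(n,c)$
with leading part
$\frac16\bigl((\kappa^2-\bar c_2)n^3+3\kappa n^2c+3nc^2\bigr)$. Summing over
\eqref{eq:graded} gives the usual formula \cite{Demailly}: for
$0\leqslant T\leqslant M$,
\begin{equation}\label{eq:RR}
\begin{gathered}
 \chi(E_M(-T))=\tfrac1{648}\Pi(M,T)+O(M^3),\\
 \Pi(M,T)=\Lambda M^4-48\kappa M^3T+54M^2T^2 .
\end{gathered}
\end{equation}

\subsection{Vanishing of the second cohomology}
Bogomolov's vanishing theorem is usually invoked at this point. For a general
pair, restriction to a line is enough.

\begin{lemma}\label{lem:H2}
For general $a$, one has $H^2(E_M(-T))=0$ for all $M\geqslant T\geqslant0$.
\end{lemma}

\begin{proof}
Let $D$ meet $\ell=\{y=0\}$ at $s$ distinct points $(x_i,0)$, with tangent
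vectors $\gamma_i\partial_x+\partial_y$. A section of $\bT|_\ell$ is a field
$u(x)\partial_x+v(x)\partial_y$ with $\deg u\leqslant2$, $\deg v\leqslant1$ and
$u(x_i)=\gamma_iv(x_i)$ for all $i$. The $\gamma_i$ can be prescribed freely,
because $\partial_yA$ and $\partial_yB$ restrict on $\ell$ to arbitrary
polynomials of degrees at most $d_1-1$ and $d_2-1$. The choice
$\gamma_1=\gamma_2=\gamma_3=0$, $\gamma_4=\gamma_5=1$ forces $u=v=0$. So for
general $a$, both summands of $\bT$ on a general line have negative degree.

A graded piece $S^n\bT^*\otimes\OO(c)$ of $E_M(-T)$ has
$n+c=M-T+(\kappa-3)j\geqslant0$. Its Serre dual $S^n\bT\otimes\OO(-c-3)$ is
therefore negative on a general line and has no sections.
\end{proof}

\section{The first negatively twisted differential}\label{sec:first}

Since $\Lambda\geqslant3\kappa$, we have $\Pi(16,1)>0$. By \eqref{eq:RR} and
Lemma~\ref{lem:H2}, there are positive integers $m,t$ such that
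\begin{equation}\label{eq:first}
 m\leqslant16t\qquad\text{and}\qquad H^0(E_m(-t))\neq0\ \text{ for general }a.
\end{equation}
\emph{Fix such a pair with $m$ least, and then with $t$ greatest.} By
semicontinuity, there is a nonempty open set $U\subset V$ of SNC pairs on which
Lemma~\ref{lem:H2} holds, $h^0(E_m(-t))$ is constant, and
\begin{equation}\label{eq:minimal}
 H^0(E_m(-t-1))=0,\qquad H^0\bigl(E_n(-\lceil n/16\rceil)\bigr)=0\quad(1\leqslant n<m).
\end{equation}
The next lemma is a form of the reduction to an irreducible factor in \cite{DEG}.

\begin{lemma}[Minimal sections are prime]\label{lem:prime}
For $a\in U$, every nonzero $\omega\in H^0(E_m(-t))$ is prime. If
$h^0(E_m(-t))\geqslant2$, then $16$ is admissible.
\end{lemma}

\begin{proof}
The first vanishing in \eqref{eq:minimal} makes $\omega$ primitive. Suppose that
$\omega$ is a product of two nonunits of $\RR$. They are homogeneous of positive
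weights $m_1+m_2=m$. Removing their zeros and poles along curves gives primitive
sections $\omega_i\in H^0(E_{m_i}(-t_i))$. Then $\omega/(\omega_1\omega_2)$ has
neither zeros nor poles, so $t_1+t_2=t$. Hence $m_i\leqslant16t_i$ for some $i$,
contrary to \eqref{eq:minimal}.

The ratio of two primitive sections that are proportional over $\CC(x,y)$ is
constant. So a second, linearly independent section is nonzero modulo $\omega$,
and Proposition~\ref{prop:two} applies with $(M,T)=(m,t)$.
\end{proof}

Theorem~\ref{thm:main} is thus proved if $h^0(E_m(-t))\geqslant2$, and also if
$m\leqslant2$. \emph{Through Section~\ref{sec:proof} we assume that $m\geqslant3$
and that $h^0(E_m(-t))=1$ on $U$.}

By cohomology and base change, $a\mapsto[(AB)^m\omega]$ is a rational map from
$V$ to the projective space of forms of degree $sm-t$ in $(X,X',X'')$. Write it
as $a\mapsto[P_a]$, where the coefficients of $P_a$ are polynomials in $a$ without
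common factor. Set
\[
 \omega_a=P_a/(AB)^m .
\]

\begin{lemma}[The unique section is a covariant]\label{lem:covariant}
The family $\omega_a$ has the following properties.
\begin{enumerate}
\item The set $\{a:P_a=0\}$ has codimension at least two in $V$.
\item The family is a regular section of the relative bundle $E_m(-t)$ near every
$(p,a)\in\PP^2\times V$ such that those curves $C_i$ which pass through $p$ are
smooth and transverse there.
\item For $g\in\SL_3$ one has $P_{a\circ g}(X,X',X'')=P_a(gX,gX',gX'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the absence of a common factor. The family is regular where
$AB\neq0$ and also over $U$. It is thus regular outside codimension two, which
gives (2). By uniqueness, the two sides of (3) define the same rational map on
$V$. Both have coprime coefficients, so they differ by a constant $c(g)$. This
constant is a character of $\SL_3$, hence equals $1$.
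\end{proof}

\begin{corollary}[Small twists]\label{cor:small}
If $(d_1,d_2)=(3,3)$, then $3$ divides $t$. If $d_1\leqslant2$ and $t=2$, then
$m\geqslant6$.
\end{corollary}

\begin{proof}
For two cubics, take $g=\zeta I$ with $\zeta$ a primitive cube root of unity. Then
$a\circ g=a$, so (3) gives $\zeta^{6m-t}=1$.

Now let $d_1\leqslant2$. Put $A_0=X_0$ if $d_1=1$, and $A_0=X_0X_1$ if $d_1=2$.
The $\SL_3$-orbit of $A_0$ has codimension at most one in $V_{d_1}$. By (1) and
(3), $\omega_{(A_0,B)}\neq0$ for general $B$. By (2), this differential is
logarithmic along $\{X_0X_1B=0\}$ away from the point $[0:0:1]$, and hence
everywhere by Hartogs' theorem. If $t=2$, Lemma~\ref{lem:key} gives
$m\geqslant6$.
\end{proof}

\section{Polar \texorpdfstring{$\OO_{\PP^2}(2)$}{O(2)} vector fields}\label{sec:polar}

For $p\in\CC^3$, let $\partial_p=\sum p_i\,\partial/\partial X_i$ be the polar
operator. For a bilinear form $q$ on $\CC^3$, not necessarily symmetric, define
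an endomorphism of $V_d$ by
\begin{equation}\label{eq:L}
 L_{p,q}F=q(X,X)\,\partial_p^2F-2(d-2)\,q(p,X)\,\partial_pF .
\end{equation}
It is homogeneous of degree two in $p$.

\subsection{The tangency test}

\begin{lemma}\label{lem:contact}
If $p$ is a smooth point of $\{F=0\}$, then the restriction of $L_{p,q}F$ to this
curve vanishes to order at least three at $p$.
\end{lemma}

\begin{proof}
Let $X=X(z)$ be a germ with $X(0)=p$ and $F(X(z))=0$. Put $w=p-X(z)=O(z)$, and
evaluate all derivatives of $F$ at $X(z)$. Taylor's formula for $F(p)=0$ reads
\[
 \partial_wF+\tfrac12\partial_w^2F=O(z^3).
\]
Together with Euler's identity, this gives
\begin{align*}
 \partial_pF&=\partial_wF=O(z^2),\\
 \partial_p^2F&=2(d-1)\partial_wF+\partial_w^2F=2(d-2)\partial_wF+O(z^3).
\end{align*}
Hence $L_{p,q}F=-2(d-2)\,q(w,X)\,\partial_wF+O(z^3)=O(z^3)$.
\end{proof}

\subsection{Regularity along the divisor}
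Away from $D$, the bundle $E_m(-t)$ does not depend on $a$. For $a\in U$ and
$G\in V_{d_1}$ we may therefore put
\[
 \nabla_G\omega_a=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\omega_{(A+\varepsilon G,B)} .
\]
Write $L_{p,q}A=\sum_ic_i(p)G_i$, where $(G_i)$ is a basis of $V_{d_1}$ and the
$c_i$ are quadratic forms. Define
\[
 \delta_{1,q}\omega_a=\sum_ic_i\,\nabla_{G_i}\omega_a .
\]
Thus, at the point $p$, we differentiate in the direction $(L_{p,q}A,0)$. Define
$\delta_{2,q}\omega_a$ in the same way from $(0,L_{p,q}B)$.

\begin{lemma}\label{lem:regular}
For $a\in U$ and $i=1,2$, one has $\delta_{i,q}\omega_a\in H^0(\PP^2,E_m(2-t))$.
\end{lemma}

\begin{proof}
Take $i=1$. Off $C_1$ the logarithmic frames can be chosen independent of $A$, so
there is no pole. By Hartogs' theorem it remains to work near a point of
$C_1\setminus C_2$. Dehomogenize, and take local coordinates $(u,v)$ with $u=A$.
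By Lemma~\ref{lem:covariant}(2),
\[
 \omega_{(A+\varepsilon G,B)}
 =\Phi(\varepsilon,u,v;\lambda_\varepsilon,\lambda_\varepsilon',v',v''),
 \qquad\lambda_\varepsilon=(\log(u+\varepsilon G))',
\]
where $\Phi$ is polynomial in the last four variables, with holomorphic
coefficients. Writing $\lambda=\lambda_0$, we get
\[
 \nabla_G\omega_a=\Phi_\varepsilon+\Phi_\lambda\,(G/u)'+\Phi_{\lambda'}\,(G/u)''.
\]
At $\varepsilon=0$, the factors $\Phi_\lambda$ and $\Phi_{\lambda'}$ do not depend
on $G$. Put $g(v)=G(0,v)$. Then $(G-g)/u$ is holomorphic, and
\[
 \Bigl(\frac gu\Bigr)'=\frac{g_vv'-g\lambda}u,\qquad
 \Bigl(\frac gu\Bigr)''=\frac{g_{vv}v'^2+g_v(v''-2v'\lambda)+g(\lambda^2-\lambda')}u .
\]
So, modulo regular logarithmic jet differentials,
\[
 \delta_{1,q}\omega_a\equiv\frac1u\sum_{j=0}^2\Theta_j\sum_ic_i(u,v)\,\partial_v^jG_i(0,v),
\]
where the $\Theta_j$ are regular logarithmic jet differentials. At $p=(0,v)$, the
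inner sum is the $j$-th derivative of $L_{p,q}A$ along $C_1$ at $p$. It is zero by
Lemma~\ref{lem:contact}. Each inner sum is therefore divisible by $u$, and there
is no pole.
\end{proof}

\subsection{Commutators at a fixed point}

\begin{lemma}\label{lem:brackets}
Let $p=(1,0,0)$, and let $\mathfrak g\subset\operatorname{End}(V_d)$ be the Lie
algebra generated by the identity and all the $L_{p,q}$. If $F(p)\neq0$, then
$\mathfrak gF=V_d$.
\end{lemma}

\begin{proof}
For $d=2$, the form $L_{p,q}F=2F(p)q(X,X)$ is already arbitrary. Let $d\neq2$, and
put $V^k=X_0^k\,\CC[X_1,X_2]_{d-k}$. The choice $q(X,Y)=X_0Y_0$ gives an operator
$H$ that acts on $V^k$ by the scalar $k(k-1)-2(d-2)k$. For a linear form $\ell$ in
$X_1,X_2$, the choice $q(X,Y)=X_0\ell(Y)-\ell(X)Y_0$ shows that
$\ell\partial_p\in\mathfrak g$.

Split $\ell\partial_p$ into its components $N_k(\ell):V^k\to V^{k-1}$,
$1\leqslant k\leqslant d$. Then
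\[
 [H,N_k(\ell)]=2(d-1-k)N_k(\ell).
\]
These eigenvalues are distinct, so each $N_k(\ell)$ lies in $\mathfrak g$. So does
$N_{d-j+1}(\ell_j)\cdots N_d(\ell_1)$: it is an iterated commutator, because the
products in the opposite order vanish. It sends $F$ to a nonzero multiple of
$X_0^{d-j}\ell_1\cdots\ell_j$. For $1\leqslant j\leqslant d$ these forms, together
with $F$, span $V_d$.
\end{proof}

\section{The two mechanisms for a second equation}\label{sec:mechanisms}

\subsection{Case 1: twist at least three}

\begin{proposition}\label{prop:derivative}
If $t\geqslant3$, then $\max\{1,m/(t-2)\}$ is admissible for general $a$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:two} and Lemma~\ref{lem:regular}, it suffices to find a
derivative $\delta_{i,q}\omega_a$ that is not proportional to $\omega_a$ over
$\CC(x,y)$. Proportionality is a Zariski-closed condition on $a$. So suppose that
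it holds for all $i$, all $q$ and all $a\in U$.

Fix $p=(1,0,0)$. By covariance, $\omega_a(p)\neq0$ for general $a$. Consider the
rational map $a\mapsto[\omega_a(p)]$ from $V$ to the projective space of
polynomials of weight $m$ in $x',y',W$. By assumption, it is annihilated by the
linear vector fields $(L_{p,q}A,0)$ and $(0,L_{p,q}B)$. It is also annihilated by
$(A,0)$ and $(0,B)$, whose flows do not move $D$. Hence it is annihilated by all
their brackets, and Lemma~\ref{lem:brackets} shows that it is constant.

By covariance, this constant is fixed by the group $\SL_2$ acting linearly on
$(x,y)$. This group fixes $W$, has no nontrivial character, and fixes no nonzero
binary form of positive degree. Thus $3\mid m$, and $\omega_a(p)$ is a multiple of
$W^{m/3}$. Now $W$ is the $\SL_3$-invariant section $\det(X,X',X'')$ of $E_3(3)$,
so the same holds at every point off $D$. Since $\omega_a$ is irreducible, we get
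$m=3$ and $\omega_a=\psi W$, where $\psi$ is a rational section of $\OO(-t-3)$.

The section $W$ has no zero off $D$. It does not vanish along a component of
degree at least two, because it is nonzero on the general two-jet of that
component. Along a linear component, say $x=0$, it vanishes to order exactly one:
\[
 W=x(\lambda y''-\lambda'y'-\lambda^2y'),\qquad\lambda=x'/x .
\]
So $\psi$ has at most a simple pole along one line. This gives
$-t-3\geqslant-1$, which is absurd.
\end{proof}

\subsection{Case 2: small ratio of twist to weight}
Put
\[
 Q(\rho,\sigma)=\Lambda-12\kappa(\rho+3\sigma)+27\sigma(\rho+\sigma).
\]
This is the zero-locus polynomial $Q_{\mathrm{DEG}}(\rho,3\sigma)$ of \cite{HWX}.
Here it appears as a directional derivative of $\Pi$.

\begin{proposition}\label{prop:zero}
Let $0<\sigma\leqslant1/16$ be rational. If $Q(t/m,\sigma)>0$, then $1/\sigma$ is
admissible for every $a\in U$.
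\end{proposition}

\begin{proof}
From \eqref{eq:RR},
\[
 \frac d{d\varepsilon}\Big|_{\varepsilon=0}\Pi(1+\varepsilon m,\sigma+\varepsilon t)
 =4m\,Q(t/m,\sigma)>0 .
\]
Fix a rational $\varepsilon>0$ with
$\Pi(1+\varepsilon m,\sigma+\varepsilon t)>\Pi(1,\sigma)$ and
$\sigma+\varepsilon t\leqslant1$. For $M$ large and divisible, set
\[
 \mathcal F_i=E_{M+im}(-\sigma M-it),\qquad0\leqslant i\leqslant\varepsilon M .
\]
Multiplication by $\omega_a$ embeds $\mathcal F_{i-1}$ in $\mathcal F_i$. By
\eqref{eq:RR}, $\chi(\mathcal F_{\varepsilon M})>\chi(\mathcal F_0)$, so some
quotient $\mathcal F_i/\omega_a\mathcal F_{i-1}$ has positive Euler
characteristic. Its $H^2$ is a quotient of $H^2(\mathcal F_i)$, which vanishes by
Lemma~\ref{lem:H2}. It therefore has a nonzero global section. Finally
$m/t\leqslant16\leqslant1/\sigma$, and hence $(M+im)/(\sigma M+it)\leqslant1/\sigma$.
Apply Proposition~\ref{prop:two}.
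\end{proof}

\section{Proof of the main statement}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the reductions of Section~\ref{sec:first}, so $m\geqslant3$. Write
$\mathcal A=\mathcal A_{d_1,d_2}$, and define $\rho_*$ by the following table. Its
last two rows use \eqref{eq:Lambda}.
\begin{center}
\begin{tabular}{lccccc}
\toprule
$(d_1,d_2)$&$\kappa$&$\Lambda$&$\rho_*$&$\mathcal A$&$Q(\rho_*,1/\mathcal A)$\\
\midrule
$(3,3)$&$3$&$9$&$1/8$&$23$&$9/4232$\\
$(2,5)$&$4$&$19$&$1/3$&$45$&$1/75$\\
$(1,8)$&$6$&$27$&$1/3$&$69$&$3/529$\\
other, $d_1\leqslant2$&&$\geqslant5\kappa$&$1/3$&$36$&$>\Lambda-5\kappa$\\
other, $d_1\geqslant3$&&$\geqslant9\kappa$&$2/3$&$36$&$>\Lambda-9\kappa$\\
\bottomrule
\end{tabular}
\end{center}
In every row $Q(\rho_*,1/\mathcal A)>0$.

Suppose that $t/m\leqslant\rho_*$. The function $Q(\rho,1/\mathcal A)$ decreases in
$\rho$, since $27/\mathcal A<12\kappa$. So $Q(t/m,1/\mathcal A)>0$, and
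$\mathcal A$ is admissible by Proposition~\ref{prop:zero}.

Suppose that $t/m>\rho_*$. We claim that $t\geqslant3$. For two cubics this is
Corollary~\ref{cor:small}. For $d_1\leqslant2$, the value $t=1$ would force $m<3$
and the value $t=2$ would force $m<6$; the latter is excluded by the same
corollary. In the last row, $t>2m/3\geqslant2$. This proves the claim. Since
$\rho_*\geqslant1/8$, we also have $m\leqslant8t-1$. Therefore
\[
 \frac m{t-2}\leqslant8+\frac{15}{t-2}\leqslant23\leqslant\mathcal A,
\]
and Proposition~\ref{prop:derivative} applies.

In both cases $\mathcal A$ is admissible on a nonempty Zariski-open subset of $U$.
Its image in $\PP(V_{d_1})\times\PP(V_{d_2})$ is the required open set.
\end{proof}

\section{Proof of the Key Vanishing Lemma: specialization to lines}\label{sec:key}

In this section $D=\{X_0X_1B=0\}$, $C=\{B=0\}$ and $b=B(1,x,y)$, so that
$\kappa=e-1$. Suppose that $0\neq\omega\in H^0(E_m(-2))$ with $m\leqslant5$. We
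derive a differential equation for $C$, turn it into a syzygy between derivatives
of $b$, and show that a general $b$ has no such syzygy.

\subsection{A differential equation for the curve}
The forms $\alpha=dx/x$ and $dy$ identify the logarithmic cotangent bundle of
$\{X_0X_1=0\}$ with $\OO\oplus\OO(-1)$. Adding $\lambda=db/b$ gives an exact
sequence
\[
 0\longrightarrow\OO(-e)\longrightarrow\OO\oplus\OO(-1)\oplus\OO
 \longrightarrow\bT^*\longrightarrow0,
\]
with the relation $xb_x\alpha+b_y\,dy-b\lambda=0$. Its symmetric powers are
two-term resolutions by sums of line bundles, and line bundles on $\PP^2$ have no
$H^1$. So every section of $S^n\bT^*\otimes\OO(c)$ is a polynomial in
$x,y,y',\alpha,\lambda$, homogeneous of degree $n$ in $(y',\alpha,\lambda)$ and of
degree at most $c$ in $(x,y,y')$.

The Wronskian $W_0=\alpha y''-\alpha'y'$ is a section of $E_3(1)$. Indeed, near
the line at infinity write $dy=\beta/u$, with $\beta$ logarithmic and $u$ a local
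equation of that line. Then $uW_0=\alpha\beta'-\alpha'\beta-\alpha\beta u'/u$ is
regular. The image of $W_0$ in $\det\bT^*\otimes\OO(1)=\OO(e)$ is
$\alpha\wedge dy$, whose divisor is $C$. As $m\leqslant5$, the filtration
\eqref{eq:graded} has at most two steps. It follows that
\[
 b\,\omega=R\,W_0+S,\qquad
 R\in H^0\bigl(S^{m-3}\bT^*\otimes\OO(e-3)\bigr),\quad
 S\in H^0\bigl(S^m\bT^*\otimes\OO(e-2)\bigr).
\]
Here $R$ is the leading coefficient of $\omega$, and $R=0$ if $m\leqslant2$.

At a general point of $C$, the forms $\alpha,\lambda$ are a logarithmic frame, and
$RW_0+S$ vanishes identically in $\alpha,\alpha',\lambda,\lambda'$. Set $\alpha=1$
and $\alpha'=0$. Since $b'=b\lambda$ and $b''=b(\lambda'+\lambda^2)$ vanish on $C$,
the quantities $y'$ and $y''$ become the derivatives of $y$ along $C$ with respect
to $\log x$, while $\lambda$ stays free. The coefficient of a suitable power of
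$\lambda$ is thus a nonzero polynomial
\begin{equation}\label{eq:ODE}
 R_0(x,y,y')\,y''+S_0(x,y,y'),\qquad\deg R_0\leqslant e-3,\quad\deg S_0\leqslant e-2,
\end{equation}
that vanishes along $C$.

\subsection{Vertical tangents}
Along $C$ we have
\[
 y'=-\frac{xb_x}{b_y},\qquad
 y''=-\frac{(xb_x)^2b_{yy}}{b_y^3}+\frac{\text{a polynomial in }x,y}{b_y^2}.
\]
Give $y'$ weight $1$ and $y''$ weight $3$. The nonzero part of highest weight $n$
in \eqref{eq:ODE} has the form
\[
 g_1(x,y)\,y'^{\,n-3}y''+g_2(x,y)\,y'^{\,n},\qquad
 \deg g_1\leqslant e-n,\quad\deg g_2\leqslant e-2-n,
\]
where $g_1=0$ if $n<3$. We have $n\geqslant1$, because no nonzero polynomial of
degree less than $e$ vanishes on $C$.

For general $B$, the curve $C$ meets its polar $\{\partial B/\partial X_2=0\}$
transversally and away from $\{X_0X_1=0\}$. At these points $xb_x\neq0$.
Multiplying \eqref{eq:ODE} by $b_y^n$ and evaluating there shows that
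$g_1b_{yy}+g_2xb_x$ vanishes at all of them. This polynomial has degree at most
$2e-2-n$. By Max Noether's theorem \cite[Section~5.5]{Fulton}, a form that vanishes
on the transverse intersection of two plane curves lies in their homogeneous
ideal. We obtain
\begin{equation}\label{eq:syzygy}
 g_1b_{yy}+g_2\,xb_x+g_3b_y+g_4b=0,\qquad\deg g_i\leqslant e-2\quad(1\leqslant i\leqslant4),
\end{equation}
with $(g_1,g_2)\neq(0,0)$.

\subsection{A union of lines}
The absence of a nonzero solution of \eqref{eq:syzygy} is the injectivity of a
linear map, and so is an open condition on $b\in V_e$. We verify it when $b$ is a
product of $e$ general affine-linear forms.

Each of the $e$ lines contains $e-1$ nodes. A polynomial of degree at most $e-2$
that vanishes at all the nodes therefore vanishes on every line, and is zero. At a
node, $b=b_x=b_y=0$ and $b_{yy}\neq0$. Hence $g_1$ vanishes at the nodes, and
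$g_1=0$. Now \eqref{eq:syzygy} says that the field $g_2x\partial_x+g_3\partial_y$
is tangent to every line, so it vanishes at the nodes. Since $x\neq0$ there,
$g_2=g_3=0$, and then $g_4=0$.

Thus \eqref{eq:syzygy} has only the zero solution for general $b$. This
contradiction proves Lemma~\ref{lem:key}.\qed

\section{Remarks on the explicit constants}

The values $45$ and $69$ agree with those of \cite{HWX}, because both proofs
evaluate the same polynomial at the ratio $1/3$. For two cubics, differentiation
is always available, so the dividing ratio can be moved from $1/5$ to $1/8$. This
accounts for $23$. All these values are far from the coefficient $1/\kappa$ of
\cite{GHX}. We have not reproved the vanishing statements of
\cite[Lemma~1.2]{HWX} in full; the argument shows that the Second Main Theorem
does not require them.

\begin{thebibliography}{99}

\bibitem{CHLX}
T.~Cui, L.~Hou, J.~Liu and S.-Y.~Xie,
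\emph{A symmetry method for Key Vanishing Lemmas and the $2$-jet Riemann--Roch thresholds},
arXiv:2606.19155.

\bibitem{Demailly}
J.-P.~Demailly,
\emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials},
Proc. Sympos. Pure Math. \textbf{62}, Part~2 (1997), 285--360.

\bibitem{DEG}
J.-P.~Demailly and J.~El~Goul,
\emph{Hyperbolicity of generic surfaces of high degree in projective $3$-space},
Amer. J. Math. \textbf{122} (2000), 515--546.

\bibitem{DethloffLu}
G.~Dethloff and S.~Lu,
\emph{Logarithmic jet bundles and applications},
Osaka J. Math. \textbf{38} (2001), 185--237.

\bibitem{ElGoul}
J.~El~Goul,
\emph{Logarithmic jets and hyperbolicity},
Osaka J. Math. \textbf{40} (2003), 469--491.

\bibitem{Fulton}
W.~Fulton, \emph{Algebraic Curves}, Benjamin, 1969.

\bibitem{GHX}
B.~Guo, L.~Hou and S.-Y.~Xie,
\emph{A sharp second main theorem for entire curves on surfaces},
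arXiv:2612.40979.

\bibitem{HHMX1}
L.~Hou, D.~T.~Huynh, J.~Merker and S.-Y.~Xie,
\emph{A Second Main Theorem for entire curves intersecting three conics},
arXiv:2512.03948.

\bibitem{HHMX2}
L.~Hou, D.~T.~Huynh, J.~Merker and S.-Y.~Xie,
\emph{Vanishing of invariant $2$-jet differentials and improved hyperbolicity degree bounds in dimension two},
arXiv:2603.14881.

\bibitem{HWX}
L.~Hou, P.~Wang and S.-Y.~Xie,
\emph{Invariant two-jets and effective hyperbolicity for complements of two plane curves},
arXiv:2608.22714.

\bibitem{HVX}
D.~T.~Huynh, D.-V.~Vu and S.-Y.~Xie,
\emph{Entire holomorphic curves into projective spaces intersecting a generic hypersurface of high degree},
Ann. Inst. Fourier \textbf{69} (2019), 653--671.

\bibitem{LuYau}
S.~Lu and S.-T.~Yau,
\emph{Holomorphic curves in surfaces of general type},
Proc. Natl. Acad. Sci. USA \textbf{87} (1990), 80--82.

\bibitem{McQuillan}
M.~McQuillan,
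\emph{Diophantine approximations and foliations},
Publ. Math. IH\'ES \textbf{87} (1998), 121--174.

\bibitem{Miyaoka}
Y.~Miyaoka,
\emph{Algebraic surfaces with positive indices},
Progr. Math. \textbf{39} (1983), 281--301.

\bibitem{Nadel}
A.~Nadel,
\emph{Hyperbolic surfaces in $\PP^3$},
Duke Math. J. \textbf{58} (1989), 749--771.

\bibitem{Paun}
M.~P\u aun,
\emph{Vector fields on the total space of hypersurfaces in the projective space and hyperbolicity},
Math. Ann. \textbf{340} (2008), 875--892.

\bibitem{Rousseau}
E.~Rousseau,
\emph{Logarithmic vector fields and hyperbolicity},
Nagoya Math. J. \textbf{195} (2009), 21--40.

\bibitem{Ru}
M.~Ru,
\emph{Nevanlinna Theory and Its Relation to Diophantine Approximation},
2nd ed., World Scientific, 2021.

\bibitem{Siu}
Y.-T.~Siu,
\emph{Hyperbolicity in complex geometry},
in: The Legacy of Niels Henrik Abel, Springer, 2004, 543--566.

\bibitem{XieZhao}
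S.-Y.~Xie and S.~Zhao,
\emph{Kobayashi hyperbolicity of general surfaces via the Poincar\'e problem},
arXiv:2609.06644.

\end{thebibliography}

\end{document}
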